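\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lk}{lk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{The Dunfield--Gong $4$-Sphere and the Square Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homotopy $4$-sphere of Dunfield and Gong is standard. Two handle moves turn the belt sphere of one of its $2$-handles into the square knot, and a theorem of Meier and Zupan then applies. The proof starts from the published DT code and needs no pictures. We also show that the choice of one-band ribbon disk does not matter, and that the handle cancellation described in the earlier proof cannot take place.
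\end{abstract}

\maketitle

\section{Introduction}

The \textit{Smooth $4$-dimensional Poincar\'e Conjecture} says that every homotopy $4$-sphere is diffeomorphic to $S^4$. The \textit{Slice-Ribbon Conjecture} says that a knot bounding a smooth disk in $B^4$ bounds one without local maxima. The example studied here bears on both.

Manolescu and Piccirillo \cite{MP} obtain homotopy spheres from pairs of knots with a common $0$-surgery, by gluing a slice disk exterior of one knot to the $0$-trace of the other. Dunfield and Gong \cite{DG} found such a pair $K_B$, $K_G$. The knot $K_B$ has a ribbon disk with one band, while $K_G=18\mathrm{nh}_{00000601}$ is a fibered knot for which they could find no ribbon disk. Let $Y$ be the common $0$-surgery. For a slice disk $D$ of $K_B$ with exterior $E_D$, put
\[
X_D=E_D\cup_Y\overline{X_0(K_G)} .
\]
The Dunfield--Gong sphere $X_{DG}$ is $X_D$ for their one-band disk. Our main theorem was first stated, for that disk, by Oliveira-Smith \cite{OS}.

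\begin{theorem}\label{thm:main}
If $D$ is any ribbon disk for $K_B$ with one band, then $X_D\cong S^4$. In particular, $X_{DG}\cong S^4$.
\end{theorem}

\begin{corollary}\label{cor:slice}
In the standard $B^4$, the knot $K_G$ bounds a fibered disk whose exterior has no $3$-handles.
\end{corollary}

We standardize $X_D$ for one explicit band. We have not compared this band with the one drawn in \cite{OS}; the next theorem makes a comparison unnecessary.

\begin{theorem}\label{thm:unique}
Up to diffeomorphism rel boundary, $Y$ bounds only one bundle over $S^1$ whose fiber is a handlebody.
\end{theorem}

Our proof is not shorter than the one printed in \cite{OS}, which consists of a slide, a cancellation and Property R. That proof, however, asserts that the $2$-handle of $\overline{X_0(K_G)}$ can be made to avoid one $1$-handle of $E_D$ and cancel the other. Its attaching circle would then be homotopic to a meridian of $D$, and this is not so.

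\begin{proposition}\label{prop:no}
For every one-band ribbon disk $D$ of $K_B$, the attaching circle of the $2$-handle of $\overline{X_0(K_G)}$ is not conjugate in $\pi_1(E_D)$ to a meridian of $D$ or its inverse.
\end{proposition}

We therefore know of no other complete proof of Theorem \ref{thm:main}. Our main outside input is the following general result, which extends work of Gompf \cite{Go} and of Gompf, Scharlemann and Thompson \cite{GST}.

\begin{theorem}[Meier--Zupan \cite{MZ}]\label{thm:MZ}
Suppose a homotopy $4$-sphere is built with no $1$-handles and two $2$-handles, one of them attached along $T_{p,q}\#T_{-p,q}$. Then it is diffeomorphic to $S^4$.
\end{theorem}

We begin with the same kind of Kirby diagram as \cite{OS}. Our first handle move is a slide of a band over a $2$-handle, as in \cite{HKM}. All computations were done by hand.

\subsection{Organization}
Section \ref{sec:standard} standardizes the sphere of an explicit disk and deduces Theorem \ref{thm:main}. Section \ref{sec:unique} proves Theorem \ref{thm:unique} and Proposition \ref{prop:no}.

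\section{Standardizing the sphere}\label{sec:standard}

\subsection{Conventions and notation}
Diagrams are read from top to bottom. In $\sigma_i$, the strand in position $i$ crosses over the strand in position $i+1$. We orient $S^3$ so that this is a positive crossing of downward strands.

Write $a^b=b^{-1}ab$, and conjugate tuples entrywise. Strands are labelled by Wirtinger generators, so $\sigma_i$ changes adjacent labels $(a,b)$ to $(aba^{-1},a)$. The two labels of a cap or cup are inverse. A group of parallel strands is labelled by the product of its labels. Any one Wirtinger relation may be dropped.

Following a component once around, from a downward strand labelled $m$, gives a word $w$ with $m^w=m$. If $w$ has exponent sum $e$ in the meridians of that component, then $n$-surgery adds the relation $w=m^{e+n}$.

\subsection{The RBG link}
Take the $8$-strand braid
\[
\bigl(\sigma_3^{-1}\sigma_4^{-1}\sigma_3^{-1}\sigma_4^{-1}\sigma_3^{-2}\sigma_4^{-2}\bigr)
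\bigl(\sigma_7^{-1}\sigma_6\sigma_7^{-2}\sigma_6\bigr)
\bigl(\sigma_2\sigma_1\sigma_2^{-1}\sigma_3\bigr).
\]
Close it with caps $(12),(38),(45),(67)$ and cups $(18),(23),(47),(56)$. At the top of the braid, one component $R$ runs down positions $1$ and $3$, and the other component $B$ runs down positions $5$ and $6$. Add a circle $G$ that crosses the eight strands just below the caps and closes up above the caps. It passes over strands $2,5,6$ and under the rest.

Number the crossings along $R$ starting at $\sigma_1$, then along $B$ starting where strand $4$ meets $G$, then along $G$ from left to right. The resulting DT code is
\begin{gather*}
(28,16,-34,50,-42,40,-26,38,2,-44),\\
(46,10,-12,-18,-36,-6,-48,-30,-4,14,-24),\quad(-20,-8,22,-32).
\end{gather*}
This is the code \texttt{ycjkdnhQyUtMsaVweFIRCXOBgLJDkP} of the link in \cite[Table 11]{DG}. The linking numbers are $\lk(R,B)=\lk(R,G)=-1$ and $\lk(B,G)=2$. The components $B$ and $G$ are $0$-framed, and the condition $H_1(Y)=\Z$ forces the framing $+1$ on $R$ in our orientation. Surgery on all three components gives $Y$. Surgery on $R\cup G$ gives $S^3$ and turns $B$ into $K_B$, and symmetrically for $K_G$.

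The first bracket of the braid equals $T\Theta\sigma_4\sigma_3$, where
\[
T=(\sigma_3^{-1}\sigma_4^{-1})^3,\qquad \Theta=\sigma_3^{-1}\sigma_4^{-2}\sigma_3^{-1}.
\]
Here $T$ is a negative full twist, and in $\Theta$ the strand of $R$ goes once around two strands of $B$.

The circle $G$ bounds a disk that meets strands $2,5,6$ and passes behind strands $3,4$. Slide strands $5$ and $6$ over $R$ along this disk. Explicitly:
\begin{itemize}
\item Replace $R$ by a blackboard cable of three strands. The one that is leftmost in position $3$ is $R$ itself.
\item Since $R$ has writhe $2$ and framing $1$, the cable needs one negative full twist. Supply it by taking $T$ to be the negative full twist on all five strands.
\item At the level of $G$, cut strands $5,6$ and the two new strands in position $2$. Reconnect them by two nested caps below and two nested cups above, passing behind the strands in between.
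\end{itemize}
Now $G$ is a meridian of $R$. Erasing it leaves a diagram of $K_B\cup R$. We call the five-strand braid $T\Theta$ in this diagram \textit{the box}. Every link below differs from $K_B\cup R$ only in the box, so we record the remaining relations once.

Label the top of the box $(\rho,\mu,\nu,s,\tau)$ and its bottom $(\rho_*,\mu_*,\nu_*,s_*,\tau_*)$. Let $y$ label strand $6$ at the level of the top of the box. Put
\[
\beta=\rho\mu\nu s,\quad P=\beta\tau,\quad W=y^{-1}P^{-1}y,\quad V=\beta W,\quad
Z=y\rho\mu\nu y^{-1},\quad x=V\mu\nu\mu^{-1}V^{-1}.
\]

\begin{lemma}\label{lem:outside}
The part of the diagram outside the box contributes exactly the relations
\begin{align}
s^{-1}&=W\mu W^{-1},\label{o1}\\
Z\rho_*\,(\rho_*,\mu_*,\nu_*)\,\rho_*^{-1}Z^{-1}&=(V\rho V^{-1},\ \beta\tau\beta^{-1},\ \beta y\beta^{-1}),\label{o2}\\
Z\,(s_*^{-1},\tau_*)\,Z^{-1}&=(xyx^{-1},\ x).\label{o3}
\end{align}
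\end{lemma}

\begin{proof}
Let $\rho_0$ label $R$ in position $1$, and let $z$ label strand $7$. Read each cable in the direction of $R$. The connecting arcs give the cables in positions $1$ and $2$ the labels
\[
(\rho_0,\ \beta s^{-1}\beta^{-1},\ \beta z^{-1}\beta^{-1})^{\rho_0}
\quad\text{and}\quad
(\rho_0,\ \beta\tau\beta^{-1},\ \beta y\beta^{-1})^{\rho_0}.
\]
The second has product $\Pi=Py\beta^{-1}\rho_0$. The first cable passes under the second, then under $y$, and enters the box. So it is conjugated by $\Pi^{-1}y=\rho_0^{-1}V$. This determines $\rho_0=V\rho V^{-1}$ and $z$, and gives \eqref{o1}. Between its two underpasses this cable has product $Z$. The cable leaving the box passes under it and becomes the second cable, which gives \eqref{o2}.

Strand $7$ has label $x^{-1}$ after it passes under the cable. The second bracket of the braid then leaves $Z^{-1}xyx^{-1}Z$ in position $6$ and $xy^{-1}x^{-1}yx^{-1}$ in position $8$. The cup $(56)$ joins the former to $s_*$. The cup $(18)$ joins the latter to $s_*\tau_*s_*^{-1}$, after this strand has passed under three cables with total product $Z$. These two relations are equivalent to \eqref{o3}.
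\end{proof}

Inside the box, $T$ conjugates every label by $P$. If the two groups of strands in $\Theta$ have products $c$ and $u$, then $\Theta$ conjugates the left group by $u$ and the right group by $u^{-1}cu$.

\subsection{A Kirby diagram}
At the top of the box, replace the strands $\nu$ and $s$ by a cup above a cap. This is a band move from $K_B$ to a two-component link $L$. Thus $s=\nu^{-1}$ and $\beta=\rho\mu$. Label the cap $(\xi,\xi^{-1})$, and put $u=\xi^{-1}\tau$.

\begin{lemma}\label{lem:unlink}
$L$ is an unlink. Its group is free on $\mu$ and $y$, with
\[
\tau=y\mu y^{-1},\qquad \xi=\mu^2y\mu^{-2},\qquad V=y^{-1}\mu^{-1}y,\qquad Z=\mu^{-2}P^2 .
\]
\end{lemma}

\begin{proof}
Set $\rho=1$. The box gives $(\mu_*,\nu_*)=(\mu,\xi)^{uP}$ and $(s_*,\tau_*)=(\xi^{-1},\tau)^{u^{-1}P^2}$. Put
\[
\epsilon=y\mu y^{-1}\tau^{-1},\qquad \omega=\epsilon\mu^{-1}=yVy^{-1},\qquad
C=\mu^{-1}\omega^2\mu=\epsilon^{-1}\omega^2\epsilon .
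\]
Relation \eqref{o1} eliminates $\nu$, and gives $Z=\omega^2P^2$ and $x=V^2\mu V^{-2}$. Relation \eqref{o2} becomes $(\tau,y)=C\xi\,(\mu,\xi)\,\xi^{-1}C^{-1}$. Its second entry eliminates $\xi=C^{-1}yC$, and its first entry is then
\begin{equation}\label{eps}
y^{-1}\epsilon y=\omega^2C^{-1}.
\end{equation}
Drop the second entry of \eqref{o3}. The first says that $x^{-1}\omega^2uC^{-1}$ commutes with $y$. By \eqref{eps},
\[
\omega^2u=\omega^2C^{-1}y^{-1}C\tau=y^{-1}\epsilon C\tau=y^{-1}\omega^2y\mu y^{-1}=xy^{-1}\omega^2 .
\]
Hence $x^{-1}\omega^2uC^{-1}=y^{-2}\epsilon y$, and the relation says that $\epsilon$ commutes with $y$. Now \eqref{eps} reads $\epsilon=\omega^2\epsilon^{-1}\omega^{-2}\epsilon$, so $\epsilon=1$. Conversely, $\epsilon=1$ satisfies both relations. The group is therefore free on $\mu,y$, and a link with free group is an unlink.
\end{proof}

So the band defines a ribbon disk $D_0$ for $K_B$, with exterior $E_0$. Let $h'$ be a small circle around the two right strands at the bottom of the box. Let $R'$ be obtained from $R$ by keeping it on the left during $\Theta$, so that only the other two strands of the cable go around.

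\begin{lemma}\label{lem:diagram}
$X_{D_0}$ is obtained by dotting $L$, attaching $2$-handles along $h'$ and $R'$ with framings $0$ and $1$, and adding a $4$-handle.
\end{lemma}

\begin{proof}
We get $E_0$ by dotting $L$ and attaching a $0$-framed $2$-handle along a small circle $h$ around the new cup and cap \cite[\S6.2]{GS}. The $2$-handle of $\overline{X_0(K_G)}$ is attached along the $0$-framed meridian of $G$. Slide this meridian over $R$ and cancel $R\cup G$ from the surgery diagram. The meridian becomes the curve $R$ with framing $1$.

\textit{First move: replace $h$ by $h'$.} We may isotope $h$ in the complement of $L$ in $S^3_{1}(R)$. There we can undo the slide of strand $5$, which restores the cap $(45)$. The new cup and the cap $(45)$ form a single arc from $\nu$ to $\tau$, lying directly above the new cap. The circle $h$ encloses this arc and the new cap. Push it along them to the right and then down. It becomes $h'$, still $0$-framed.

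\textit{Second move: replace $R$ by $R'$.} A slide over $h'$ passes $R$ through the two strands that $h'$ encloses. Do this once, where $R$ goes behind those strands in $\Theta$. The result is $R'$. The framing is unchanged because $\lk(R,h')=0$.
\end{proof}

\begin{lemma}\label{lem:square}
The belt sphere $Q\subset S^3$ of the $2$-handle $h'$ is the square knot.
\end{lemma}

\begin{proof}
The exterior of $Q$ is the exterior of $h'$ in the result of $(0,0,1)$-surgery on $L\cup R'$. A meridian of $Q$ is conjugate to $u$. Let $\delta$ be the meridian of $h'$ that conjugates the two enclosed strands, and drop the relation at the last underpass of $h'$. The box gives
\[
\rho_*=\rho^P,\qquad(\mu_*,\nu_*)=(\mu,\xi)^{uP},\qquad
(s_*,\tau_*)=(\xi^{-1},\tau)^{u^{-1}\mu\tau P\delta}.
\]
So \eqref{o2} and \eqref{o3} say that $PZ^{-1}V$ commutes with $\rho$ and that
\[
(\tau,y)=N(\mu,\xi)N^{-1},\qquad (y,x)=N'(\xi,\tau)N'^{-1},
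\]
where $N=\beta^{-1}ZP^{-1}\rho u^{-1}$ and $N'=x^{-1}Z\delta^{-1}P^{-1}(\mu\tau)^{-1}u$. By \eqref{o1}, $x=(V\mu W)\mu(V\mu W)^{-1}$.

The words for the components through $\rho$, $\xi$, $\mu$ are $PZ^{-1}V$, $N^{-1}N'$, $(N'N)^{-1}V\mu W$. Their exponent sums in their own meridians are $0,-2,2$. The surgeries therefore add
\[
PZ^{-1}V=\rho,\qquad N'=N\xi^{-2}=y^{-2}N,\qquad V\mu W=y^{-2}N^2\mu^2 .
\]
These imply \eqref{o3} and the first entry of \eqref{o2}. The second relation eliminates $\delta$. The first says $Nu=W$, that is, $P^{-1}=N\tau y^{-1}$, and this eliminates $\rho$. Also $Z=yV\mu y^{-1}P$. So the group of $Q$ is generated by $N,\tau,y$, subject to
\begin{equation}\label{two}
yV\mu y^{-1}\rho=V,\qquad V\mu W=y^{-2}N\tau^2N .
\end{equation}

Change to the free basis $a=N\tau$, $n=\tau a$, $k=a\tau^{-1}a^{-1}y$, and put $J=n^{-1}k^{-1}nan^{-1}$. Then
\[
k=Nu^{-1}N^{-1},\quad y=ana^{-2}k,\quad W=y^{-1}a,\quad \rho=yn^{-1}\mu^{-1},\quad V\mu=yJ .
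\]
Relations \eqref{two} become $yJ=Jn$ and $y^2J=k^{-1}ak$. Equivalently, $Jn^2=k^{-1}ak$ and $y=JnJ^{-1}$. In terms of $v=an$ and $w=nk^{-1}a$, these are
\[
nv=kwk,\qquad kv=akw .
\]
Solve for $n$ and $a$, and substitute into the definitions of $v$ and $w$. With $v=kk'$, the group is
\[
\langle\,k,k',w\mid kk'k=k'kk',\ kwk=wkw\,\rangle .
\]

This is two trefoil groups amalgamated along the meridian $k$. Its commutator subgroup is free of rank $4$, so $Q$ is fibered of genus $2$. The meridian commutes with both trefoil longitudes, which do not commute with each other. A meridian of a prime knot has abelian centralizer, so $Q$ is composite. Its summands are fibered of genus one, and its Alexander polynomial is $(t^2-t+1)^2$, so both summands are trefoils. Finally, $Q$ bounds the cocore of $h'$ in a homotopy ball. Its signature is thus $0$, and $Q$ is the square knot.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:slice}]
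Turn the decomposition of Lemma \ref{lem:diagram} upside down. It has no $1$-handles and two $2$-handles, one attached along $Q$. By Lemma \ref{lem:square} and Theorem \ref{thm:MZ}, $X_{D_0}\cong S^4$.

The knot $K_G$ is fibered \cite[Table 5]{DG}, so $Y$ fibers and $K_B$ is fibered \cite{Ga}. If a fibered knot bounds a ribbon disk with two minima, the fibration extends over the disk exterior \cite{Mi}, and the fibers are handlebodies \cite{LM}. By Theorem \ref{thm:unique}, $E_D\cong E_0$ rel boundary. Hence $X_D\cong X_{D_0}\cong S^4$.

Removing the $4$-handle leaves a standard ball. In it, $K_G$ bounds the cocore of the $2$-handle of $\overline{X_0(K_G)}$, and this disk has exterior $E_0$.
\end{proof}

\begin{remark}
It does not matter whether our names $B$ and $G$ agree with those in \cite{DG}. If they were exchanged, Theorem \ref{thm:unique} would identify $X_{DG}$ with $E_0\cup\overline{X_0(K_B)}=S^4$. Proposition \ref{prop:no} compares the meridians of the two knots, so it is also unaffected.
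\end{remark}

\section{$Y$ bounds only one handlebody bundle}\label{sec:unique}

\subsection{Handlebody bundles and Alexander polynomials}
Casson--Long \cite{CL} and Agol--Ren \cite{AR} give algorithms for extending a surface diffeomorphism over a handlebody. Here the Alexander polynomial does most of the work.

Let $F$ be the fiber of $Y$, which is unique up to isotopy. Let $E$ be a bundle over $S^1$ with handlebody fiber $H$ and boundary $Y$. Write $\deg\colon\pi_1(E)\to\Z$ for the abelianization, with $\deg y=1$. Let $\Delta_E$ be the characteristic polynomial of the monodromy on $H_1(H)$. We choose the direction of the monodromy so that, for a scalar $\theta\neq0,1$, a non-principal cocycle $p(vw)=p(v)+\theta^{\deg v}p(w)$ exists exactly when $\Delta_E(\theta)=0$.

The band adds the relation $\nu=\xi$ to the group in Lemma \ref{lem:unlink}, so
\begin{equation}\label{diskgroup}
\pi_1(E_0)=\langle\,\mu,y\mid V\mu V^{-1}=\mu^3y\mu^{-3}\,\rangle,\qquad V=y^{-1}\mu^{-1}y .
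\end{equation}
Fox calculus gives $\Delta_{E_0}=f=t^5-t^2+2t-1$, which is irreducible mod $2$. The monodromy of $Y$ therefore has characteristic polynomial $ff^*$, where $f^*=t^5-2t^4+t^3-1$ is the reciprocal of $f$. It has exactly two invariant $5$-dimensional subspaces in $H_1(F;\Q)$. So $\Delta_E$ is $f$ or $f^*$, and it determines the kernel of $H_1(F)\to H_1(H)$.

\begin{lemma}\label{lem:fstar}
$\Delta_E\neq f^*$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:outside} to $K_B$ itself, with $\rho=1$. Put $r=\mu\nu$, $g=P^2Z^{-1}$ and $S=gyg^{-1}$. Relation \eqref{o3} gives $s^{-1}=S$, so $\beta^{-1}=Sr^{-1}$. Relation \eqref{o2} becomes $\beta(\tau,y)\beta^{-1}=g^{-1}r(\mu,\nu)r^{-1}g$. Thus $g,r,P,y$ generate the knot group, and
\begin{equation}\label{knot}
P^2y=gyr,\qquad gPyS=rgr,\qquad g\,(PSr^{-1})\,g^{-1}=r\mu r^{-1},
\end{equation}
where $\mu=W^{-1}SW$ by \eqref{o1}. This group surjects onto $\pi_1(E)$.

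Let $\F_{27}=\F_3[\theta]/(\theta^3+\theta^2-1)$. Then $\theta^{13}=1$, $f^*(\theta)=0$ and $f^*(\theta^4)\ne0$. Let $\mathcal H$ be $\Z\times\F_{27}\times\F_{27}$ with the product
\[
(n,p,e)(n',p',e')=\bigl(n+n',\ p+\theta^np',\ e+\theta^{4n}e'+p\,(\theta^np')^3\bigr).
\]
Suppose $\Delta_E=f^*$. Then there is a nonzero cocycle $p$ for $\theta$ with $p(y)=0$. The first two relations in \eqref{knot} determine it up to scale: $(p(g),p(r),p(P))=(-1,\theta^3,\theta^2)$.

The obstruction to lifting $(\deg,p)$ to $\mathcal H$ lies in $H^2(E;\F_{27})$ twisted by $\theta^4$. This group vanishes, because $H^0$ and $H^1$ vanish and $E$ is homotopy equivalent to a $2$-complex with $\chi=0$. So there is a lift, and after conjugation it has the form
\[
y=(1,0,0),\quad g=(2,-1,e_g),\quad r=(2,\theta^3,e_r),\quad P=(2,\theta^2,e_P).
\]
Multiplying out gives
\begin{gather*}
S=(1,\,-\theta^5,\,-\theta^8-\theta^{10}e_g),\qquad
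\mu=(1,\,\theta^{11},\,\theta^7-\theta^5e_g-\theta^6e_P),\\
PSr^{-1}=(1,\,\theta^8,\,\theta^8-\theta^5e_g-\theta^4e_r+e_P).
\end{gather*}
The last coordinates of \eqref{knot} are then
\[
e_g+\theta^{12}e_r+\theta^6e_P=1,\qquad
\theta^2e_g-\theta^7e_r+\theta^8e_P=-1,\qquad
-\theta^{10}e_g+e_r-\theta^3e_P=\theta^5 .
\]
Subtracting $\theta^2$ times the first from the second gives $e_r=\theta^{11}$. Adding $\theta^8$ times the second to the third gives $e_r=\theta^4$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:free}
Let $M$ be a closed orientable $3$-manifold with $H_1(M)=\Z^5$. If some diffeomorphism $\Phi$ acts on $H_1(M)$ with characteristic polynomial $f$, then $\pi_1(M)$ surjects onto a free group of rank $5$.
\end{lemma}

\begin{proof}
The roots of $f$ are units of prime degree $5$, and are not roots of unity. So every positive power of $\Phi$ acts irreducibly on $H_1(M;\Q)$ and $H_2(M;\Q)$, with no root of unity as an eigenvalue. Embedded spheres span an invariant subspace of $H_2(M;\Q)$, whose dimension is the number of $S^1\times S^2$ summands. It thus suffices to find one such summand.

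Suppose there is none. A power of $\Phi$ preserves the group of each prime summand up to conjugacy, so one summand carries all of $H_1$. That summand is Haken, and the induced outer automorphism is realized by a diffeomorphism \cite{Wa}. We may therefore assume that $M$ is irreducible.

After a further power, $\Phi$ preserves each JSJ piece and each oriented JSJ torus. The tori are then null-homologous, so the pieces generate $H_1(M)$. On a hyperbolic piece, $\Phi$ has finite order up to isotopy.

On a Seifert piece we may assume that $\Phi$ preserves the fibration, since $b_1(M)=5$ excludes the exceptional closed cases. Let $\Sigma$ be the base surface with its boundary capped off. Since the tori separate, there is an equivariant surjection $H_1(M)\to H_1(\Sigma)$. Hence $b_1(\Sigma)$ is $0$ or $5$. In the latter case $H_1(\Sigma;\F_2)$ has rank $6$, which is impossible. So the rational homology of the piece is spanned by the fiber and boundary curves.

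On every piece, then, all eigenvalues of $\Phi$ are roots of unity. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $H_0$ be the fiber of $E_0$. By Lemma \ref{lem:fstar}, the maps from $H_1(F)$ to $H_1(H)$ and $H_1(H_0)$ have the same kernel. So $M=H\cup_FH_0$, with the union of the two monodromies, satisfies the hypotheses of Lemma \ref{lem:free}.

The groups $\pi_1(H)$ and $\pi_1(H_0)$ are free of rank $5$ and surject onto $\pi_1(M)$. Free groups of finite rank are Hopfian, so both surjections are isomorphisms. Thus the same curves on $F$ compress in $H$ and in $H_0$, and the identity of $F$ extends to a diffeomorphism $H\to H_0$. A diffeomorphism of a handlebody is determined up to isotopy rel boundary by its boundary values. Hence $E\cong E_0$ rel boundary.
\end{proof}

\subsection{The attaching circle is not a meridian}

\begin{proof}[Proof of Proposition \ref{prop:no}]
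By Theorem \ref{thm:unique} we may take $D=D_0$. The attaching circle is $R$. By Lemmas \ref{lem:outside} and \ref{lem:unlink}, it reads
\[
uPZ^{-1}V=\mu^2y^{-1}\mu^{-1}y^{-1}\mu^{-1}y .
\]
The matrices
\[
\mu=\begin{pmatrix}3&-1\\1&0\end{pmatrix},\qquad y=\begin{pmatrix}0&2\\3&3\end{pmatrix}
\]
in $SL_2(\F_7)$ satisfy \eqref{diskgroup}. Meridians have trace $3$, while this word has trace $1$.
\end{proof}

\begin{remark}
There is a further reason not to expect an elementary cancellation. The relators in Lemma \ref{lem:diagram} are $\xi=\tau$ and $PZ^{-1}V=1$. With $\gamma=\mu^{-1}y$, the second is the braid relation $\gamma y\gamma=y\gamma y$. Modulo this relation, the first is conjugate to $\gamma^4=y^3$. So the presentation is Andrews--Curtis equivalent to the Akbulut--Kirby presentation with $n=3$, a well-known candidate counterexample to the Andrews--Curtis Conjecture; see \cite{GST}.
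\end{remark}

Our argument produces no ribbon disk for $K_G$, so the question raised in \cite{DG,OS} remains.

\begin{question}
Does $18\mathrm{nh}_{00000601}$ bound a ribbon disk?
\end{question}

\end{document}
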